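\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Settled Elements for Rational Functions of Prime Degree or Large Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

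\begin{abstract}
Let $f$ be a rational function of degree $d\geq 2$ over a finitely generated field of characteristic $0$ or greater than $d$. Its arithmetic iterated monodromy group acts on a rooted $d$-ary tree. An automorphism of this tree is \emph{settled} if almost every path eventually enters a cycle whose length is multiplied by $d$ at each later level. Ejder and Ko\c{c}ak proved that the settled elements are dense when $f$ is a quadratic polynomial with periodic critical point.

We treat every rational function of prime degree, and every rational function of any degree whose monodromy group is alternating or symmetric. No condition is placed on the critical orbits. We prove that the settled elements are either dense or absent, and that they are dense exactly when the geometric group contains an odometer. In particular, the arithmetic iterated monodromy group of every polynomial of prime degree is densely settled. We also determine the exceptions that occur over arbitrary fields of these characteristics.
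\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field with algebraic closure $\bar K$, and let $f\in K(x)$ have degree $d\geq 2$. Throughout, the characteristic of $K$ is $0$ or greater than $d$. The \emph{postcritical set} of $f$ is
\[
P:=\{f^n(c)\mid c \text{ is a critical point of } f,\ n\geq 1\},
\]
and $f$ is \emph{postcritically finite} (PCF) when $P$ is finite. For $a\in K\setminus P$, the iterated preimages of $a$ form a rooted $d$-ary tree. The absolute Galois group of $K$ acts on it through the \emph{arboreal Galois group} $G_{f,a}$.

Replacing $a$ by a transcendental element $t$ gives a tree $T$ and two groups: the \emph{arithmetic iterated monodromy group} (IMG) $A=G^{\mathrm{arith}}(f)$, computed over $K(t)$, and the \emph{geometric} IMG $G=G^{\mathrm{geom}}(f)$, computed over $\bar K(t)$. Each $G_{f,a}$ is a closed subgroup of $A$, once the trees are suitably identified. The group induced by $G$ on the first level is the \emph{monodromy group} $\Mon(f)\leq\Sym(d)$.

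A cycle of an automorphism of $T$ is \emph{stable} if the vertices above it form a single cycle on each higher level. The automorphism is \emph{settled} if the share of level $n$ covered by its stable cycles tends to $1$, and a group is \emph{densely settled} if its settled elements are dense. The simplest settled elements are the \emph{odometers}, which act on every level as a single cycle. These notions come from work of Boston and Jones on the factorization of iterates over finite fields. They conjectured that arboreal Galois groups of quadratic polynomials are densely settled \cite{BJ07,BJ09,JB12}.

Cortez and Lukina asked the corresponding question in every degree \cite[Problem~1.5]{CL}. They proved dense settledness for the normalizer of an odometer when $d$ is prime, for the arithmetic IMG of the quadratic Chebyshev polynomial over a number field, and for the IMGs of certain Belyi maps. Ejder and Ko\c{c}ak \cite[Theorem~1.1]{EK} proved it for $A$ when $K$ is finitely generated and $f$ is a quadratic polynomial with periodic critical point. Their proof uses Pink's description of these groups \cite{Pink}. In the opposite direction, Ejder \cite{Ejder} determined when $G$ contains an odometer for quadratic rational functions whose critical points lie in one periodic orbit, and found many such functions with no settled elements at all.

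We show that, for a large class of rational functions, the absence of an odometer is the only obstruction.

\begin{theorem}\label{thm:main}
Let $K$ be finitely generated over its prime field, and let $f\in K(x)$ have degree $d$. Assume that $d$ is prime or that $\Mon(f)$ contains $\Alt(d)$. Then the following are equivalent.
\begin{enumerate}
\item The arithmetic IMG of $f$ is densely settled.
\item Some element of the arithmetic IMG of $f$ has a stable cycle.
\item The geometric IMG of $f$ contains an odometer.
\end{enumerate}
\end{theorem}

For a polynomial, a generator of inertia at $\infty$ is an odometer. We therefore get the following statement, whose case of degree $2$ with periodic critical point is the main theorem of \cite{EK}.

\begin{corollary}\label{cor:poly}
Let $K$ be finitely generated over its prime field. If $f\in K[x]$ has prime degree, or alternating or symmetric monodromy group, then its arithmetic IMG is densely settled.
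\end{corollary}

Finite generation of $K$ serves only to exclude one kind of group. The next theorem allows any $K$, so it also covers the geometric IMG.

\begin{theorem}\label{thm:anyfield}
Let $f\in K(x)$ have degree $d$, where $d$ is prime or $\Mon(f)$ contains $\Alt(d)$. Assume that $G$ contains an odometer. Then exactly one of the following holds.
\begin{enumerate}
\item The group $A$ is densely settled.
\item The degree $d$ is prime, and $A$ is the group $\ZZ_d\rtimes U$ of affine maps of $\ZZ_d$, for a nontrivial finite subgroup $U\leq \ZZ_d^\times$.
\end{enumerate}
In case \textup{(1)}, if $d$ is prime, $f$ is PCF and $G$ has an open pro-$d$ subgroup, then almost every element of $A$ is settled, with respect to Haar measure.
\end{theorem}

Case (2) occurs, for example, for Chebyshev polynomials over $\bar K$. For arboreal Galois groups we obtain the following.

\begin{corollary}\label{cor:arboreal}
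Let $K$ be a number field, let $f$ be as in Theorem~\ref{thm:main}, and let $a\in K\setminus P$.
\begin{enumerate}
\item If $G$ contains no odometer, then $G_{f,a}$ has no settled element.
\item If $G$ contains an odometer and $G_{f,a}$ has finite index in $A$, then $G_{f,a}$ is densely settled.
\item Suppose that $G$ contains an odometer and that $f$ is PCF of prime degree with exactly two critical points. For all $a$ outside a thin set, almost every element of $G_{f,a}$ is settled.
\end{enumerate}
\end{corollary}

We do not prove the conjecture of Boston and Jones at every base point. Nor do we prove Theorem~\ref{thm:main} without its hypothesis on $d$ or $\Mon(f)$. Its three conditions all fail when $\Mon(f)$ has no $d$-cycle. So, by the classification in \cite{GJones}, the functions that remain are the decomposable ones and those of composite degree with $\mathrm{PGL}_n(q)\leq\Mon(f)\leq\mathrm{P\Gamma L}_n(q)$.

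Our proof uses no explicit model of $G$. Section~\ref{sec:settled} treats the case where $A$ normalizes the group generated by an odometer. In the remaining case, Section~\ref{sec:core} finds an open subgroup $\Gamma\leq G$ which can be recovered from each of its nontrivial normal subgroups by restricting to a subtree. Section~\ref{sec:layers} constructs a normal subgroup $N\neq 1$ whose elements can be inserted into any subtree, and studies the action of $\Gamma$ on a single level. Section~\ref{sec:odometers} shows that every element of $A$ close to a given odometer becomes an odometer after multiplication by an element of $N$. In Section~\ref{sec:dense} we follow a random element along a random path and show that this situation almost surely arises.

Several ingredients come from earlier work. The returns of Definition~\ref{def:return} are the $d$-ary form of the descendants used in \cite{EK}. Lemma~\ref{lem:flat} refines the commutator trick of Fari\~na-Asategui and Radi \cite{FR}. The link between open self-similar subgroups and lifts of $f$ is studied by Adams \cite{Adams}. The use of signs and of recursions for inertia generators follows Pink \cite{Pink,Pink2}, and the uniserial action of an odometer is discussed in \cite{GLNS}. The random process in Section~\ref{sec:dense} is in the spirit of the Markov model of \cite{JB12}.

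\section{Notation and background}\label{sec:background}

\subsection{The tree}
Let $V_n=f^{-n}(t)$ be the $n$th level of $T$, and let $T_v$ be the subtree rooted at $v$. The space $\partial T$ of infinite paths from the root carries the uniform probability measure. Groups act on the left. Subgroups of $\Aut(T)$ are closed, and generation is topological. A subgroup is \emph{transitive} if it is transitive on every level.

For $R\leq\Aut(T)$, we write $\Stab_R(v)$ for the stabilizer of $v$ and $\St_R(n)$ for the pointwise stabilizer of $V_n$. For $R\neq 1$ we put
\[
\lambda(R):=\max\{n\geq 0\mid R \text{ acts trivially on } V_n\}.
\]

\subsection{Monodromy groups and sections}
We have $A=\Gal(K(T)/K(t))$ and $G=\Gal(\bar K(T)/\bar K(t))$. The group $G$ is transitive and normal in $A$, and $A/G$ is the Galois group of the field of constants of $K(T)$.

For a vertex $v$, the substitution $t\mapsto v$ extends to a $\bar K$-isomorphism $\varphi_v\colon \bar K(T)\to\bar K(T_v)$. It maps $T$ onto $T_v$ and is unique up to an element of $G$. The \emph{section} of $g\in\Stab_A(v)$ is $g|_v:=\varphi_v^{-1}g\varphi_v$. Taking sections maps $\Stab_A(v)$ onto $A$ and $\Stab_G(v)$ onto $G$. Since $\varphi_v$ fixes the constants,
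\begin{equation}\label{eq:constants}
g|_v\equiv g \pmod G .
\end{equation}
For $x\in\Aut(T)$, we write $v*x$ for the automorphism that acts as $\varphi_vx\varphi_v^{-1}$ on $T_v$ and trivially elsewhere.

For a normal subgroup $R$ of $G$ and $v\in V_j$, let
\[
R^{[j]}:=\{g|_v\mid g\in\Stab_R(v)\}.
\]
This is a normal subgroup of $G$, independent of $v$ and $\varphi_v$. It is normal in $A$ if $R$ is, and $(R^{[i]})^{[j]}=R^{[i+j]}$.

\subsection{Inertia}
The orders of the finite quotients of $G$ involve only primes at most $d$, so all ramification is tame. For $y\in\PP^1(\bar K)$, let $b_y$ generate an inertia group at $y$, and let $I_y$ be its normal closure in $G$. Then $b_y\neq1$ exactly when $y\in P$, and the $I_y$ generate $G$. If $P$ is finite, the $b_y$ can be chosen to generate $G$ and to have product $1$ \cite[XIII, 2.12]{SGA1}.

Let $e_m(y)$ be the local degree of $f^m$ at $y$. We use the following standard description.
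\begin{itemize}
\item[(I)] The cycles of $b_z$ on $V_m$ correspond to the points $y\in f^{-m}(z)$. The cycle attached to $y$ has length $e=e_m(y)$, and for $v$ in this cycle, $b_z^e|_v$ generates an inertia group at $y$.
\end{itemize}
Put
\[
\Sigma:=\{y\in P\mid f(y)\text{ is a critical value or has a second preimage in }P\}.
\]
By (I), for $v\in V_1$,
\begin{equation}\label{eq:inertia}
I_y\leq I_{f(y)}^{[1]}\quad (y\in P),\qquad\qquad v*I_y\leq I_{f(y)}\quad (y\in P\setminus\Sigma).
\end{equation}
The set $P$ is a finite union of forward orbits. Hence $\Sigma$ is finite, and only finitely many points of $P$ have an iterate in $\Sigma$. For the same reason there is a constant $C$ with $|P\cap f^{-m}(y)|\leq C$ for all $y$ and $m$.

\subsection{Odometers and normal subgroups}

\begin{lemma}\label{lem:blocks}
Assume that $\Mon(f)$ is primitive and that $G$ contains an odometer.
\begin{enumerate}
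\item Every $G$-invariant partition of $V_n$ is the partition into fibers over some $V_i$.
\item Let $R\neq1$ be normal in $G$. For $n\geq\lambda(R)$, the orbits of $R$ on $V_n$ are the fibers over $V_{\lambda(R)}$. In particular $R$ is infinite, $R^{[j]}\neq 1$, and $\lambda(R^{[j]})=\max(\lambda(R)-j,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the levels compatibly with the groups $\ZZ/d^n\ZZ$, so that the odometer adds $1$. An invariant partition of $V_n$ consists of the cosets of a subgroup $D$. Let $i\leq n$ be maximal with $D\subseteq d^i\ZZ/d^n\ZZ$, and suppose $i<n$. The image of the partition in $V_{i+1}$ is an invariant partition. Its parts consist of siblings and are not singletons. By primitivity, they are full sets of siblings. So $D$ contains $d^i$ times a unit, and $D=d^i\ZZ/d^n\ZZ$. This proves (1). Applying (1) to the orbits of $R$ gives (2).
\end{proof}

\section{Settled elements}\label{sec:settled}

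\subsection{Returns}

\begin{definition}\label{def:return}
Let $g\in A$, and let $v$ lie in a cycle of $g$ of length $\ell$. The \emph{return} of $g$ at $v$ is $\ret_v(g):=g^\ell|_v\in A$.
\end{definition}

The returns at the vertices of one cycle are conjugate in $A$. The returns of $\ret_v(g)$ are conjugate to the returns of $g$ at the vertices of $T_v$. The cycle of $v$ is stable exactly when $\ret_v(g)$ is an odometer. Thus $g$ is settled exactly when almost every path in $\partial T$ contains a vertex at which the return of $g$ is an odometer.

\begin{lemma}\label{lem:necessary}
If some element of $A$ has a stable cycle, then $G$ contains an odometer.
\end{lemma}

\begin{proof}
The return at a stable cycle is an odometer $\gamma\in A$. For $v_n\in V_n$, the element $\gamma^{d^n}|_{v_n}$ is again an odometer, and it is congruent to $\gamma^{d^n}$ modulo $G$ by \eqref{eq:constants}. We have $\gamma^{d^n}\to1$, and the odometers form a closed set. So any limit point of these elements is an odometer in $G$.
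\end{proof}

\subsection{The normalizer of an odometer}
The description of settled affine maps in the next proof is known \cite{CL,EK}. We include the short argument.

\begin{proposition}\label{prop:affine}
Under the hypotheses of Theorem~\ref{thm:anyfield}, suppose that $P$ is finite and that $G$ is virtually abelian. Then $d$ is prime and $A=\ZZ_d\rtimes U$ for a closed subgroup $U\leq\ZZ_d^\times$. If $U$ is trivial or infinite, almost every element of $A$ is settled. Otherwise $A$ is not densely settled. If $K$ is finitely generated, then $U$ is infinite.
\end{proposition}

\begin{proof}
Choose $m$ with $\St_G(m)$ abelian. Then $\Lambda=\St_G(m)^{[m]}$ is abelian, normal in $A$, and contains an odometer. An odometer generates its own centralizer, so $\Lambda\cong\ZZ_d=\varprojlim\ZZ/d^n\ZZ$ acts simply transitively on $\partial T$. Thus $A=\ZZ_d\rtimes U$ acts by affine maps. Since $\Mon(f)$ is primitive, $d$ is prime.

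Let $g\in A$ have infinite order. Some power $h\neq 1$ of $g$ has multiplier $u\equiv1\pmod{d^2}$, and
\[
h^i(\xi)-\xi=(1+u+\dots+u^{i-1})(h(\xi)-\xi).
\]
The sums $1+u+\dots+u^{i-1}$ are dense in $\ZZ_d$, and $h$ has at most one fixed point. So for all other $\xi$, the closure of the $g$-orbit of $\xi$ contains a ball around $\xi$. Hence $g$ is settled. If $U$ is trivial or infinite, almost every element has infinite order. If $U$ is finite and nontrivial, the open set $A\setminus\Lambda$ consists of elements of finite order, which have no stable cycles.

Finally, let $K$ be finitely generated and suppose that $U$ is finite. The fixed field of $\Lambda$ is the function field of a smooth geometrically connected curve $X$ over a finite extension $K'$ of $K$. We take $X$ finite \'etale over $\PP^1\setminus P$. Since $\Lambda\leq G$, the kernel of $\pi_1(X)^{\mathrm{ab}}\to\Gal(K'^{\,\mathrm{ab}}/K')$ maps onto $\Lambda\cong\ZZ_d$. By \cite[Theorem~1]{KL}, this kernel is finite in characteristic $0$, and is the product of a finite group and a pro-$\ell$ group in characteristic $\ell$. As $d$ is not the characteristic, this is a contradiction.
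\end{proof}

\section{An open subgroup of the geometric monodromy group}\label{sec:core}

From now on we assume the hypotheses of Theorem~\ref{thm:anyfield}. In particular, $\Mon(f)$ is primitive and Lemma~\ref{lem:blocks} applies. For $y\in\PP^1(\bar K)$, define
\[
\nu(y):=\gcd\{e_m(y')\mid m\geq0,\ y'\in f^{-m}(y)\setminus P\},
\]
with $\nu(y)=\infty$ if the set is empty. Let $G^\flat$ be the normal subgroup of $G$ generated by the elements $b_y^{\nu(y)}$ with $\nu(y)<\infty$.

All but finitely many points have a noncritical preimage outside $P$, and so have $\nu=1$. The iterated preimages of a point outside $P$ are noncritical and lie outside $P$. Hence there is $c_0\geq1$ such that, for every $y$, the gcd is already attained using $m=c_0$ alone.

\begin{lemma}\label{lem:flat}
If $R\neq1$ is normal in $G$, then $R^{[j]}\geq G^\flat$ for all $j\geq\lambda(R)+c_0$.
\end{lemma}

\begin{proof}
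Replacing $R$ by $R^{[j-c_0]}$, we may assume that $R$ is transitive and $j=c_0$. Let $\nu(y)<\infty$, and put $z=f^j(y)$ and $e=e_j(y)$. Local degrees multiply, so $\nu(z)$ divides $e\,\nu(y)$.

Take $y'\in f^{-j}(z)\setminus P$ and put $e'=e_j(y')$. Let $v,v'\in V_j$ lie in the cycles of $b_z$ attached to $y$ and $y'$. By (I) we may take $b_y=b_z^e|_v$. The element $h=b_z^{\lcm(e,e')}$ fixes $v$ and $v'$, with sections $b_y^{e'/\gcd(e,e')}$ and $1$. Choose $r\in R$ with $rv'=v$. Then $hrh^{-1}r^{-1}$ lies in $\Stab_R(v)$ and has section $b_y^{e'/\gcd(e,e')}$. As $y'$ varies, these exponents have gcd $\nu(z)/\gcd(e,\nu(z))$, which divides $\nu(y)$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
At least one of the following holds.
\begin{enumerate}
\item The set $P$ is finite and $G$ is virtually abelian.
\item The group $G^\flat$ is open in $G$, and its fixed field has genus $0$. Moreover, some nontrivial element of $G$ acts trivially on a subtree $T_w$.
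\end{enumerate}
\end{proposition}

\begin{proof}
We have $|f^{-m}(y)|\leq d^m/\nu(y)+C$. The Riemann--Hurwitz formula gives $\sum_y(d^m-|f^{-m}(y)|)=2d^m-2$. Keeping finitely many terms, dividing by $d^m$ and letting $m\to\infty$, we obtain
\begin{equation}\label{eq:RH}
\sum_y\Bigl(1-\frac1{\nu(y)}\Bigr)\leq2.
\end{equation}
If some $y'\in f^{-m_0}(y)\setminus P$ has $e_{m_0}(y')>\nu(y)$, then the bound on $|f^{-m}(y)|$ improves by $d^{m-m_0}$, and \eqref{eq:RH} is strict.

Suppose $G^\flat=1$. Then $\nu>1$ on $P$, so $P$ is finite. The group $G$ is generated by elements $b_y$ with product $1$, where $b_y^{\nu(y)}=1$ whenever $\nu(y)$ is finite. By \eqref{eq:RH}, the abstract group with this presentation is finite or is a Euclidean orbifold group. So it is virtually abelian, and (1) holds.

Now suppose $b_y^{\nu(y)}\neq1$ for some $y$ with $\nu(y)<\infty$. By the definition of $\nu$, there are $m$ and $y'\in f^{-m}(y)\setminus P$ with $b_y^{e_m(y')}\neq1$. By (I), this element acts trivially on a subtree.

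We claim that \eqref{eq:RH} is strict. If not, $b_y^{\nu(y)}$ fixes every vertex whose cycle is attached to a point outside $P$. It moves some vertex, and hence all the vertices above it. So $y$ has an iterated preimage $z$ all of whose iterated preimages lie in $P$. Then $|f^{-m}(z)|$ is bounded, so for large $m$ all points of $f^{-m}(z)$ are totally ramified under $f$. There are at most two such points, so $z$, and therefore $y$, lies in a totally ramified cycle. This gives $\nu(y)=\infty$, a contradiction.

A finite quotient of $G/G^\flat$ of order $n$ corresponds to a cover of $\PP^1$ whose genus $g$ satisfies
\[
2-2g\geq n\Bigl(2-\sum_y\bigl(1-1/\nu(y)\bigr)\Bigr)>0.
\]
Hence $g=0$ and $n$ is bounded, which proves (2).
\end{proof}

Case (1) is covered by Proposition~\ref{prop:affine}. \emph{Until the end of the proof of Theorem~\ref{thm:dense}, we assume that case \textup{(2)} holds.}

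\begin{theorem}\label{thm:core}
There is an open subgroup $\Gamma\leq G$, normal in $A$, with the following properties.
\begin{enumerate}
\item The group $\Gamma$ is nonabelian and contains an odometer.
\item There is a vertex $w$ such that each $\St_\Gamma(n)$ contains a nontrivial element acting trivially on $T_w$.
\item The group $\Gamma$, acting on $T$, is the geometric IMG of some $\tilde f\in\bar K(x)$ of degree $d$ which again satisfies the hypotheses of Theorem~\ref{thm:anyfield}. The maps $\varphi_v$ can be chosen to serve for both $f$ and $\tilde f$.
\item There is $c\geq1$ such that $R^{[j]}=\Gamma$ for every normal subgroup $R\neq1$ of $\Gamma$ and every $j\geq\lambda(R)+c$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} By Lemma~\ref{lem:flat}, $(G^\flat)^{[j]}\geq G^\flat$ for large $j$. As $G^\flat$ is open, the sequence $(G^\flat)^{[j]}$ is eventually periodic. It also satisfies $(G^\flat)^{[i+j]}\geq(G^\flat)^{[i]}$ for all $i$ and all large $j$, so it is eventually constant. Call its final value $\Gamma$. Then $\Gamma^{[1]}=\Gamma$, and Lemma~\ref{lem:flat} gives a constant $c'$ with
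\begin{equation}\label{eq:core}
R^{[j]}\geq\Gamma\qquad\text{for } 1\neq R\trianglelefteq G \text{ and } j\geq\lambda(R)+c'.
\end{equation}
Choose $m$ with $\St_G(m)\leq\Gamma$. Then $\Gamma=\St_G(m)^{[j]}$ for large $j$. Hence $\Gamma$ is normal in $A$ and contains an odometer.

\emph{Step 2: proof of \textup{(1)} and \textup{(2)}.} By assumption there is a vertex $w$ for which the group $F$ of elements of $G$ acting trivially on $T_w$ is nontrivial. Let $W$ be an open normal subgroup of $G$ fixing $w$, and suppose $F\cap W=1$. Then $F$ is finite. The groups $F$ and $W$ normalize each other, so they commute. Thus a nontrivial element of $F$ has finite order and finitely many conjugates. By Dietzmann's lemma these conjugates generate a finite normal subgroup, contrary to Lemma~\ref{lem:blocks}. This proves (2).

A transitive abelian group acts freely on $\partial T$, so $\Gamma$ is nonabelian. By \eqref{eq:core}, $G$ is not virtually abelian.

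\emph{Step 3: proof of \textup{(3)}.} The fixed field of $\Gamma$ has genus $0$, so it equals $\bar K(u)$ for some $u$. Fix $v_1\in V_1$, and put $\varphi=\varphi_{v_1}$ and $v_n=\varphi^n(t)\in V_n$. Since $\Gamma^{[1]}=\Gamma$, the group $\Stab_\Gamma(v_1)$ fixes $\varphi(u)$. So $\bar K(\varphi(u))\subseteq\bar K(u,v_1)$. Both fields have degree $[G:\Gamma]$ over $\bar K(v_1)$, the second because $\Gamma$ is transitive. They are therefore equal, and $u=\tilde f(\varphi(u))$ with $\deg\tilde f=d$.

By induction, $\bar K(\var\!\,^n(u))=\bar K(u,v_n)$, where $\var\!\,^n$ denotes the $n$th iterate of $\varphi$. The rule $gv_n\mapsto g\varphi^n(u)$, for $g\in\Gamma$, identifies $T$ equivariantly with the tree of $\tilde f$ over $u$. For $v\in V_n$ we take $\varphi_v=g\varphi^n$, where $g\in\Gamma$ and $gv_n=v$. The group $\Mon(\tilde f)$ is normal in $\Mon(f)$ and contains a $d$-cycle, so it contains $\Alt(d)$ if $\Mon(f)$ does.

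\emph{Step 4: proof of \textup{(4)}.} The group $\Gamma$ is not virtually abelian, so Step~1 applies to $\tilde f$. It gives a subgroup $\Gamma'=\St_\Gamma(m')^{[j']}$ of $\Gamma$ with $\Gamma'^{[1]}=\Gamma'$. This subgroup is normal in $G$, because $\St_\Gamma(m')$ is. By \eqref{eq:core}, $\Gamma'=\Gamma$. Now (4) is \eqref{eq:core} for $\tilde f$.
\end{proof}

We fix an odometer $\gamma\in\Gamma$ and the maps $\varphi_v$ of Step~3, and we put $H=\Mon(\tilde f)$. In Sections~\ref{sec:layers} and \ref{sec:odometers}, the symbols $P$, $\Sigma$, $b_y$ and $I_y$ refer to $\tilde f$.

\section{Rigid stabilizers and layers}\label{sec:layers}

\subsection{Elements supported on a subtree}
For $v\in V_n$, let $M_n=\{x\in\Gamma\mid v*x\in\Gamma\}$. This group does not depend on $v$, and it is normal in $A$. Taking sections shows that $M_{n+1}\leq M_n$. Put $M=M_1$ and $N=\bigcap_nM_n$. Thus $v*N\leq\Gamma$ for every vertex $v$.

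\begin{proposition}\label{prop:N}
The group $N$ is nontrivial, and it contains $I_y$ for all but finitely many $y$.
\end{proposition}

\begin{proof}
Let $R,R'\neq1$ be normal in $\Gamma$. For $j=\max(\lambda(R),\lambda(R'))+c$, Theorem~\ref{thm:core} gives $[R,R']^{[j]}\geq[\Gamma,\Gamma]\neq1$. So, with $c_1=c+\lambda([\Gamma,\Gamma])$,
\begin{equation}\label{eq:comm}
[R,R']\neq1\qquad\text{and}\qquad\lambda([R,R'])\leq\max(\lambda(R),\lambda(R'))+c_1.
\end{equation}

We first show $M\neq1$. Let $w\in V_n$ be as in Theorem~\ref{thm:core}(2), put $W=\St_\Gamma(n)$, and choose $j\geq n$ with $W^{[j]}=\Gamma$. Let $F\neq1$ be the group of elements of $\St_\Gamma(j)$ that act trivially on $T_w$. Every conjugate of $F$ is normalized by $W$, so its sections at any vertex of $V_j$ form a normal subgroup of $\Gamma$.

The set $X\subseteq V_j$ of vertices at which $F$ has a nontrivial section is nonempty and proper. Fix $v\in X$, and let $X_0$ be the intersection of the translates of $X$ that contain $v$. By \eqref{eq:comm}, an iterated commutator of the corresponding conjugates of $F$ has a nontrivial section at $v$, and it is supported above $X_0$. The set $X_0$ is a proper block for the transitive action of $\Gamma$ on $V_j$. By Lemma~\ref{lem:blocks}, it lies above a single vertex of $V_1$. Hence $M\neq1$.

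Next, let $v\in V_j$, $x\in M_j$ and $g\in\Stab_{M_n}(v)$. Then $[v*x,g]=v*[x,g|_v]$ lies in $M_n$. Therefore
\begin{equation}\label{eq:M}
M_{n+j}\geq[M_j,M_n^{[j]}].
\end{equation}
Taking $j=1$, we see that every $M_n$ is nontrivial. Taking $j=c_1$ and using \eqref{eq:comm} and Lemma~\ref{lem:blocks}, we get
\[
\lambda(M_{n+c_1})\leq\max\bigl(\lambda(M_{c_1})+c_1,\ \lambda(M_n)\bigr).
\]
So $\lambda(M_n)$ is bounded, and $N\neq1$ by compactness.

Finally, if the forward orbit of $y\in P$ avoids $\Sigma$, then $I_y\leq N$ by \eqref{eq:inertia}. This excludes only finitely many $y$.
\end{proof}

\subsection{Layers}
For a normal subgroup $R$ of $\Gamma$, its $n$th \emph{layer} is
\[
L_n(R):=\St_R(n)/\St_R(n+1)\leq H^{V_n}.
\]
We write $L_n=L_n(\Gamma)$.

The group $H$ has a unique minimal normal subgroup $S$, and $S$ is transitive. If $d$ is prime, then $S$ is simple and contains all $d$-cycles of $H$, and $H/S$ is cyclic by the Frattini argument. If $d\geq 5$ is composite, then $S=\Alt(d)$. If $d=4$, then $H=\Sym(4)$ and $S$ is the Klein four-group.

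\begin{theorem}\label{thm:layers}
Let $n\geq1$.
\begin{enumerate}
\item If $H$ is not cyclic, then $L_n\geq S^{V_n}$.
\item If $H$ is cyclic, so that $d$ is prime and $H\cong\FF_d$, then $L_n$ contains the indicator function of the set of children of any vertex of $V_{n-1}$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:layers}(1)}\ \\
\textbf{Case 1: $S$ is nonabelian, or $H=\Sym(4)$.}
The projection of $L_n$ to each coordinate is normal in $H$. It contains a $d$-cycle, coming from $\gamma^{d^n}$.

If $S$ is nonabelian, put $D=L_n\cap S^{V_n}$. It contains $[L_n,L_n]$, so each projection $\pi_v\colon D\to S$ is onto. If $H=\Sym(4)$, put $D=L_n$. It projects onto $\Sym(4)$ at each $v$, and we let $\pi_v$ be the resulting map onto $\Sym(3)$.

We claim that the kernels of the $\pi_v$ are distinct. Otherwise, by Lemma~\ref{lem:blocks}(1), siblings have the same kernel. Then $\gamma^{d^{n-1}}$ normalizes $\ker\pi_v$. It induces an automorphism $\alpha$ of $\pi_v(D)$ such that $\alpha^d$ is induced by conjugation by a $d$-cycle $\sigma\in H$.

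If $H=\Sym(4)$, then $\alpha^4$ has order $2$, which is impossible in $\Aut(\Sym(3))$. If $S$ is nonabelian, then $\alpha$ has order $d^2$, and there are three possibilities.
\begin{itemize}
\item If $S=\Alt(d)$ with $d\neq6$, then $\alpha$ is an element of $\Sym(d)$ commuting with $\sigma$. So $\alpha\in\langle\sigma\rangle$, a contradiction.
\item If $S=\Alt(6)$, then $\Aut(S)$ has no element of order $9$, a contradiction.
\item If $d$ is prime, then $S\langle\alpha\rangle\leq\Aut(S)$ has the cyclic Sylow $d$-subgroup $\langle\alpha\rangle$ and a quotient of order $d$. The normalizer of $\langle\alpha\rangle$ acts trivially on $\langle\alpha\rangle/\langle\alpha^d\rangle$, and hence centralizes $\langle\alpha\rangle$. By Burnside's theorem there is a normal $d$-complement. Its intersection with $S$ has index $d$ in $S$, contrary to simplicity.
\end{itemize}
This proves the claim.

For $w\neq v$, consider the subgroup of $D$ whose $w$-coordinate is trivial. By the claim, its projection at $v$ is $S$ in the nonabelian case and contains $\Alt(4)$ when $d=4$. An iterated commutator of these subgroups, over all $w\neq v$, is supported at $v$ and contains $S$ there.

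\medskip\noindent
\textbf{Case 2: $d=p$ is prime and $\FF_p\cong S<H\leq\mathrm{AGL}_1(p)$.}
The group $Y=L_n\cap S^{V_n}$ is the normal Sylow $p$-subgroup of $L_n$. Suppose $Y=L_n$. Taking sections, we see that all higher layers are $p$-groups. Then $\St_\Gamma(n)$ is pro-$p$, and so is $\Gamma$ by Theorem~\ref{thm:core}(4). This contradicts $H\neq S$.

So $Y$ has a complement $Q\neq1$ in $L_n$. By transitivity of $\Gamma$, every coordinate projection of $Q$ is nontrivial. Hence $Q$ fixes exactly one child of each vertex of $V_n$; call these children \emph{marked}.

We work modulo $\St_\Gamma(n+1)$. All complements of $Y$ are conjugate under $Y$, so $\gamma=a\gamma_0$ with $a\in Y$ and $\gamma_0$ normalizing $Q$. Then $\gamma_0$ permutes the marked children, and $\gamma_0^{p^n}$ fixes them, whereas $\gamma^{p^n}$ does not. In additive notation for $S^{V_n}$, this means that
\[
(1+\gamma+\dots+\gamma^{p^n-1})\,a\neq0.
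\]
The module $S^{V_n}$ is free of rank one over the local ring $\FF_p[\gamma]/(\gamma^{p^n}-1)$, and the displayed operator annihilates the maximal ideal. So $a$ generates this module, and $Y=S^{V_n}$. \qed

\subsection{Proof of Theorem~\ref{thm:layers}(2)}
Here $d=p$ is prime, $\Gamma$ is pro-$p$, and $\tilde f$ has exactly two critical points $p_0,q_0$. Put $p_n=\tilde f^n(p_0)$, $q_n=\tilde f^n(q_0)$ and $E_n=\{p_n,q_n\}$.

Let $\varepsilon_n(g)\in\FF_p$ be the sum, over the cycles of $g$ on $V_{n-1}$, of the actions of the returns on $V_1$. This homomorphism is the transfer of $\varepsilon_1$. Now $\varepsilon_1$ is the Kummer character of a function with divisor $(p_1)-(q_1)$, and transfer corresponds to norm. So $\varepsilon_n$ is the Kummer character of a function with divisor $(p_n)-(q_n)$. We need three facts.
\begin{enumerate}
\item[(a)] Since $\varepsilon_n(\gamma)\neq0$, we have $p_n\neq q_n$ for all $n$. If $p=2$, a sum of an odd number of the $\varepsilon_n$ is nonzero.
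\item[(b)] If $\varepsilon_1,\dots,\varepsilon_m$ are independent, then $\Gamma$ acts on $V_m$ as the full iterated wreath product of $\FF_p$. Indeed, these characters give the Frattini quotient of that group.
\item[(c)] The set $\Sigma$ meets at most two fibers of $\tilde f$. If it meets two, each contains at most two points of $P$.
\end{enumerate}
For (c), list $p_1,p_2,\dots$ until the first repetition, and then $q_1,q_2,\dots$ until the first point already listed. This uses once each step $y\mapsto\tilde f(y)$ with $y\in P$, together with two initial steps. At most two steps end at an old point, while each point of $\tilde f(\Sigma)$ is reached at least twice.

If $L_1(N)\neq0$, then $L_1(N)$ contains the constant vector. The assertion then follows by inserting $N$ at the given vertex. We prove $L_1(N)\neq0$ in every case but the last.

\medskip\noindent
\textbf{Case 1: $p$ is odd.}
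We have $E_1\neq E_2$, since otherwise $|P|=2$ and $\Gamma$ is abelian. By (b), $L_1=\FF_p^{V_1}$. We claim that $L_1(M)$ contains all vectors of sum zero.

If some $y\in E_1\cup E_2$ lies outside $\Sigma$, then $b_y\in M$, and $\varepsilon_1(b_y)$ or $\varepsilon_2(b_y)$ is nonzero. The normal closure of such an element in $\FF_p\wr\FF_p$ contains the vectors of sum zero.

Otherwise take $w\in E_2\setminus E_1$. By (a) and (c), we may assume that $p_1$ and $w$ are the two points of $P$ in one fiber. Label $V_1$ by $\FF_p$. Then $b_{p_2}$ fixes $V_1$, and its only nontrivial sections are inertia generators at $p_1$ and at $w$, say at the vertices $i$ and $i'$. A conjugate of $b_{p_2}$ has such sections at $2i-i'$ and $i$ respectively. Since $2i-i'\neq i'$, the commutator of these two elements is supported above $i$. So $M$ contains the commutator of an element with $\varepsilon_1\neq0$ and an element with $\varepsilon_1=0\neq\varepsilon_2$. Its image generates the module of vectors of sum zero, which proves the claim.

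As $p-1\geq2$, any transitive subgroup of $\Gamma$ acts nontrivially on $L_1(M)$. If $\lambda(M_n)\leq1$, then $M_n^{[1]}$ is transitive, and \eqref{eq:M} gives $L_1(M_{n+1})\neq0$. By induction and compactness, $L_1(N)\neq0$.

\medskip
From now on $p=2$. We first check that $E_2\neq E_3$. Suppose that $\tilde f(E_2)=E_2$. If $E_2$ contains a critical point, then $\tilde f$ is conjugate to $x^2$, $x^{-2}$ or $x^2-2$. If not, $P=\tilde f^{-1}(E_2)$ consists of four noncritical points, and $\Gamma$ is generated by four involutions with product $1$. In all these cases $\Gamma$ is virtually abelian, contrary to \eqref{eq:comm}.

Call a pair $(y,w)\in P^2$ \emph{separated} if $(\tilde f^m(y),\tilde f^m(w))\notin\Sigma^2$ for all $m\geq0$. For such a pair, \eqref{eq:inertia} gives $v*[I_y,I_w]\leq[I_{\tilde f(y)},I_{\tilde f(w)}]$ for $v\in V_1$. By induction, $[I_y,I_w]\leq N$. If moreover $y\in E_1$ and $w\in E_2\setminus E_1$, then $[b_y,b_w]$ is trivial on $V_1$ and nontrivial on $V_2$. So it suffices to find a separated pair of this form.

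\medskip\noindent
\textbf{Case 2: $p=2$ and $E_1=E_3$.}
Then $E_2=E_0=\Sigma$, and $\tilde f$ permutes $P=E_0\cup E_1$. It interchanges the nonempty sets $E_1\setminus E_0$ and $E_0\setminus E_1$. Take $y\in E_1\setminus E_0$ and $w=\tilde f(y)$.

\medskip\noindent
\textbf{Case 3: $p=2$ and $E_1\subseteq\Sigma$.}
By (a) and (c), $\tilde f(\Sigma)=E_2$. We may assume $q_3\notin E_2$. Then $q_2\notin\Sigma$, so $q_2\notin E_1$. If $(q_1,q_2)$ is separated, we are done.

Otherwise $q_m,q_{m+1}\in E_2$ for some $m\geq2$. This forces $q_m=p_2$ and $p_3\in E_2$. If $p_3=p_2$, then $p_m=q_m$, contrary to (a). So $p_3=q_2$, and $p_2$ is periodic, say of period $r$. We have $\varepsilon_2+\dots+\varepsilon_{r+1}=0$, so $r$ is even. Also $r\geq4$, because $p_4=q_3\notin E_2$. Thus $p_k$ and $p_{k+2}$ never both lie in $E_2=\{p_2,p_3\}$ for $k\geq 2$, and $(p_1,q_2)$ is separated.

\medskip\noindent
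\textbf{Case 4: $p=2$, $E_1\neq E_3$ and $E_1\not\subseteq\Sigma$.}
The sets $E_1,E_2,E_3$ are distinct, so $\varepsilon_1,\varepsilon_2,\varepsilon_3$ are independent by (a). Hence $L_1=\FF_2^{V_1}$ and $L_2=\FF_2^{V_2}$. By \eqref{eq:inertia}, $M$ contains an element $\mu$ that interchanges the two vertices of $V_1$.

Put $s=1+\gamma$ and identify $\FF_2^{V_n}$ with $\FF_2[s]/(s^{2^n})$. The $\gamma$-invariant subspaces are the ideals $(s^i)$. They are all $\Gamma$-invariant, since a $2$-group preserves some complete flag. The operator $s^2=1+\gamma^2$ preserves each half of $V_n$. So for $2i<2^n$, the quotient $(s^{2i})/(s^{2i+2})$ is a sum of two lines, one from each half, and $\mu$ interchanges them. Since $(\mu-1)L_n\subseteq L_n(M)$ and $L_n(M)\oplus L_n(M)\subseteq L_{n+1}$, we get
\[
L_n\supseteq(s^{2i})\ \Longrightarrow\ L_n(M)\supseteq(s^{2i+1})\ \Longrightarrow\ L_{n+1}\supseteq(s^{4i+2}).
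\]
Starting at $n=2$, we find $L_n\supseteq(s^{2^{n-1}-2})$ for all $n\geq2$. In particular $L_n$ contains $s^{2^{n-1}}=1+\gamma^{2^{n-1}}$, which is the indicator function of a pair of siblings. \qed

\section{Producing odometers in $A$}\label{sec:odometers}

We now pass from $\Gamma$ to its cosets in $A$. The goal is to show that being an odometer up to multiplication by $N$ holds on an open set.

\subsection{Returns modulo $\Gamma$}
Let $B=A/\Gamma$. Since $\Gamma$ is transitive, $B=\Stab_A(v_1)/\Stab_\Gamma(v_1)$. So taking sections at $v_1$ induces a continuous surjective endomorphism $\theta$ of $B$. By our choice of the maps $\varphi_v$, if $v\in V_n$ lies in a cycle of $g\in A$ of length $\ell$, then
\begin{equation}\label{eq:theta}
\ret_v(g)\,\Gamma=\theta^n(g^\ell\,\Gamma).
\end{equation}
By \eqref{eq:constants}, the map $b\mapsto b^{-1}\theta(b)$ takes values in the finite group $G/\Gamma$. Hence the fixed subgroup of $\theta$ is open. We choose an open normal subgroup $A_0$ of $A$ with $\Gamma\leq A_0\leq\Gamma\St_A(1)$, such that $\theta$ is the identity on $A_0/\Gamma$. All returns of elements of $A_0$ then lie in $A_0$, and they act on $V_1$ through $H$.

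\subsection{Signs}
The abelianization of $H$ is cyclic; identify it with $\ZZ/m\ZZ$. For $g\in A_0$, let $\varepsilon_n(g)\in\ZZ/m\ZZ$ be the sum, over the cycles of $g$ on $V_{n-1}$, of the classes of the returns. Each $\varepsilon_n$ is a transfer, so we get a continuous homomorphism
\[
\varepsilon=(\varepsilon_n)_{n\geq1}\colon A_0\to\prod_{n\geq1}\ZZ/m\ZZ .
\]

\begin{lemma}\label{lem:signs}
The groups $\varepsilon(A_0)/\varepsilon(\Gamma)$ and $\varepsilon(\Gamma)/\varepsilon(N)$ are finite.
\end{lemma}

\begin{proof}
The second group is abelian of exponent dividing $m$. By Proposition~\ref{prop:N}, it is generated by the images of finitely many $b_y$. So it is finite.

For $\rho=\sum_n a_nX^{n-1}\in(\ZZ/m\ZZ)[X]$, put $\varepsilon_\rho=\sum_na_n\varepsilon_n$. Let $J$ be the set of $\rho$ such that $\varepsilon_\rho$ vanishes on $\Gamma$. The functions $\varepsilon_\rho$ with $\rho\in J$ are exactly the continuous characters of $\varepsilon(A_0)/\varepsilon(\Gamma)$.

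For any $\rho$, the value $\varepsilon_{X\rho}(g)$ is the sum of $\varepsilon_\rho$ over the returns of $g$, one for each cycle on $V_1$. For $\rho\in J$, formula \eqref{eq:theta} therefore gives $\varepsilon_{X\rho}=d\,\varepsilon_\rho$. So $J$ is an ideal, and the characters $\varepsilon_\rho$ are spanned by those attached to any set of generators of $J$. As $(\ZZ/m\ZZ)[X]$ is Noetherian, there are only finitely many such characters.
\end{proof}

\subsection{Correcting an element to an odometer}
Let
\[
\mathcal O:=\{g\in A\mid gN\text{ contains an odometer}\}.
\]
This set is closed and invariant under conjugation in $A$.

\begin{theorem}\label{thm:open}
There is an open subgroup $W\leq A_0$ with $\gamma W\subseteq\mathcal O$.
\end{theorem}

\begin{proof}
Suppose first that $H$ is cyclic. An element of $A_0$ is then an odometer exactly when all its signs $\varepsilon_n$ are nonzero. So we may take $W=\varepsilon^{-1}(\varepsilon(N))$, which is open by Lemma~\ref{lem:signs}.

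Suppose that $H$ is not cyclic, so that $[S,H]=S$. The group $N'=[N,N]$ is nontrivial by \eqref{eq:comm}, and it lies in $\ker\varepsilon$. Put $n_1=\lambda(N')+c$. For $n\geq n_1$ and $v\in V_n$, the group $\Stab_{N'}(v)$ acts on the children of $v$ as $H$. Taking commutators with the copy of $S$ at $v$ given by Theorem~\ref{thm:layers}(1), we obtain
\begin{equation}\label{eq:Nlayers}
L_n(N')\geq S^{V_n}\qquad(n\geq n_1).
\end{equation}
Let $W$ consist of the elements $w\in\St_{A_0}(n_1)$ with $\varepsilon(w)\in\varepsilon(\St_N(n_1))$. It is open by Lemma~\ref{lem:signs}. For $w\in W$, the coset $\gamma wN$ contains an element $g$ that is transitive on $V_{n_1}$ and has $\varepsilon(g)=\varepsilon(\gamma)$.

Assume that $g$ is transitive on $V_n$ for some $n\geq n_1$, and that $\varepsilon(g)=\varepsilon(\gamma)$. Its return at $v\in V_n$ acts on $V_1$ by some $h\in H$ which is congruent to a $d$-cycle modulo $[H,H]$. Then $hS$ contains a $d$-cycle. Indeed, $[H,H]=S$ unless $H=\Sym(4)$, and every coset of the Klein group consisting of odd permutations contains a $4$-cycle.

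By \eqref{eq:Nlayers}, we can therefore multiply $g$ by an element of $\St_{N'}(n)$ to make it transitive on $V_{n+1}$. This does not change $\varepsilon(g)$. The successive corrections converge, and the limit is an odometer in $\gamma wN$.
\end{proof}

\section{$A$ is densely settled}\label{sec:dense}

Fix $W$ as in Theorem~\ref{thm:open}, and choose an open normal subgroup $A_1$ of $A$ with $\Gamma\leq A_1\leq W\Gamma$. Every coset of $\Gamma$ in $A_1$ meets $\gamma W$, and the intersection has relative measure at least $\delta:=1/[A:W]$. We write a path as $\xi=(\xi_n)_{n\geq 0}$ with $\xi_n\in V_n$.

\begin{lemma}\label{lem:steer}
Let $g\in A$. For almost every $\xi\in\partial T$, we have $\ret_{\xi_n}(g)\in A_1$ for all large $n$.
\end{lemma}

\begin{proof}
Let $o(x)$ be the order of $x$ in $A/A_1$. The map $\theta$ induces an automorphism of this finite group. By \eqref{eq:theta}, the return of $x$ along a cycle of length $\ell$ has order $o(x)/\gcd(o(x),\ell)$.

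Choose $k$ with $\St_A(k)\leq A_1$. If a prime divides $o(x)$, then it divides the length of some cycle of $x$ on $V_k$. A random path enters that cycle with probability at least $d^{-k}$. So along a random path, the order of the return never increases. While it exceeds $1$, it decreases in the next $k$ steps with conditional probability at least $d^{-k}$.
\end{proof}

\begin{proposition}\label{prop:random}
Fix $n_0\geq1$ and a coset $a\Gamma\subseteq A$. For almost every pair $(g,\xi)\in a\Gamma\times\partial T$, there is $n\geq n_0$ such that $\ret_{\xi_n}(g)$ is an odometer or lies in $\gamma W$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the event in question. Let $\mathcal F_n$ be the finite $\sigma$-algebra that records $\xi_n$ and the action of $g$ on $V_n$. Write $\ell_n$ for the length of the cycle of $g$ through $\xi_n$. Call a level $n\geq n_0$ \emph{ready} if $\ret_{\xi_n}(g)\in A_1$ and, when $H$ is cyclic, also $\ell_n=\ell_{n-1}$. By \eqref{eq:theta}, this condition is $\mathcal F_n$-measurable.

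\emph{Step 1: keeping the length constant.} Let $n$ be ready. By Theorem~\ref{thm:layers}, every $s\in S$ is induced on the children of $\xi_n$ by some $h\in\St_\Gamma(n)$ that fixes the children of the other vertices of its cycle. In the cyclic case this uses $\ell_n=\ell_{n-1}$, which says that the cycle contains no sibling of $\xi_n$.

The map $g\mapsto gh$ preserves the measure and the atoms of $\mathcal F_n$. It multiplies the action of the return on $V_1$ by $s$. As $S$ is transitive, we have $\ell_{n+1}=\ell_n$ with conditional probability $1/d$. When this happens, $n+1$ is ready as well.

\emph{Step 2: randomizing the return.} Put $j=\lambda(N)+c$, so that $N^{[j]}=\Gamma$. Let $n$ be ready. By Step~1, given $\mathcal F_n$, we have $\ell_{n+j}=\ell_n$ with probability $d^{-j}$. Condition further on this event and on $v=\xi_{n+j}$. The cycle of $v$ then meets $T_{\xi_n}$ only in $v$.

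Let $h\in\xi_n*N$ fix $v$. The map $g\mapsto gh$ preserves all the conditions imposed, and
\[
\ret_v(gh)=\ret_v(g)\,h|_v .
\]
The sections $h|_v$ run through $N^{[j]}=\Gamma$. So $\ret_v(g)$ is conditionally uniformly distributed on a coset of $\Gamma$ in $A_1$. We conclude that
\begin{equation}\label{eq:lower}
\Pr(\mathcal E\mid\mathcal F_n)\geq\delta\,d^{-j}\qquad\text{whenever $n$ is ready}.
\end{equation}

\emph{Step 3: conclusion.} Outside $\mathcal E$, almost surely infinitely many levels are ready. If $H$ is not cyclic, this is Lemma~\ref{lem:steer}. If $H$ is cyclic, the same lemma shows that $\ell_n/\ell_{n-1}\in\{1,d\}$ for large $n$. The value $1$ must then occur infinitely often, since otherwise the cycle would become stable.

The $\mathcal F_n$ generate the Borel $\sigma$-algebra. By L\'evy's zero--one law, $\Pr(\mathcal E\mid\mathcal F_n)\to0$ almost everywhere outside $\mathcal E$. Comparing with \eqref{eq:lower}, we see that the complement of $\mathcal E$ has measure zero.
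\end{proof}

\begin{theorem}\label{thm:dense}
The settled elements are dense in every coset of $\Gamma$ in $A$.
\end{theorem}

\begin{proof}
Let $a\in A$ and $n_0\geq1$. By Proposition~\ref{prop:random} and Fubini's theorem, there is $g\in a\St_\Gamma(n_0)$ such that almost every path meets a vertex of level at least $n_0$ at which the return of $g$ lies in $\mathcal O$.

Consider the vertices at which this happens for the first time. Since $\mathcal O$ is invariant under conjugation, they form a union of cycles of $g$. The subtrees rooted at these vertices are pairwise disjoint, and their boundaries have total measure $1$.

From each of these cycles choose one vertex $v$, and choose $x_v\in N$ such that $\ret_v(g)x_v$ is an odometer. The elements $v*x_v$ have disjoint supports, and their product converges to some $h\in\St_\Gamma(n_0)$. Each chosen cycle is also a cycle of $gh$, and $\ret_v(gh)=\ret_v(g)x_v$. So all these cycles are stable for $gh$. Hence $gh\in a\St_\Gamma(n_0)$ is settled.
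\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anyfield}]
The two alternatives exclude each other, because the group in (2) has a nonempty open set of elements of finite order. In case (1) of Proposition~\ref{prop:dichotomy}, all the remaining assertions follow from Proposition~\ref{prop:affine}. In case (2) of that proposition, $A$ is densely settled by Theorem~\ref{thm:dense}.

In the latter case, suppose also that $d$ is prime, that $f$ is PCF and that $G$ has an open pro-$d$ subgroup. By \eqref{eq:core}, $\Gamma$ is pro-$d$, so $H$ is cyclic. The group $G$ is finitely generated, and hence so is $\Gamma$. Thus $\varepsilon(\Gamma)$ is finite, and so is $\varepsilon(A_0)$ by Lemma~\ref{lem:signs}. We may therefore take $W=\ker\varepsilon$, and then $\gamma W$ consists of odometers. Proposition~\ref{prop:random} now says that almost every element of each coset of $\Gamma$ is settled.
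\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lem:necessary}. Assume (3). In the first case of Proposition~\ref{prop:dichotomy}, Proposition~\ref{prop:affine} shows that $U$ is infinite and that $A$ is densely settled. In the second case, Theorem~\ref{thm:dense} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arboreal}]
Part (1) follows from Lemma~\ref{lem:necessary}. Part (2) follows from Theorem~\ref{thm:main}, since a closed subgroup of finite index is open.

For (3) we use \cite[Theorem~1.3]{BGJT}: if $f$ is PCF over a number field and $\Mon(f)$ has prime power order, then there is $m$ such that $G_{f,a}=A$ whenever the two groups agree on level $m$. By Hilbert's irreducibility theorem, they agree there for all $a$ outside a thin set. Here $\Mon(f)$ is cyclic of order $d$, so $G$ is pro-$d$, and the last assertion of Theorem~\ref{thm:anyfield} applies.
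\end{proof}

\begin{example}
Let $K$ be finitely generated. Let $f$ have prime degree $p$ and exactly two critical points $p_0,q_0$, with disjoint forward orbits. On divisors of degree zero, consider the sum modulo $p$ of the coefficients along the orbit of $p_0$. It takes the value $1$ on each divisor $(f^n(p_0))-(f^n(q_0))$. By Kummer theory, some element of $G$ therefore has all its signs nonzero, and so is an odometer. Hence $A$ is densely settled. If $f$ is PCF, almost every element of $A$ is settled.
\end{example}

\end{document}
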